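\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cht}{cht}
\DeclareMathOperator{\hit}{ht}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\ssl}{sl}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}

\begin{document}

\title[Lifting torsion theories]{Lifting torsion theories from a
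commutative subalgebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny, Ovsienko and Saor\'{\i}n proved that the torsion theories
given by coheight in a finitely generated commutative Harish-Chandra
subalgebra $\Gamma$ of an algebra $U$ lift to $U$, and that coheight is
constant on the associated primes of a simple $U$-module. We obtain
this in a few lines by treating the bimodule $\Gamma u\Gamma$ as a
commutative ring which is finite over $\Gamma$ in two ways. The proof
needs neither growth estimates nor a base field. It also gives their
second theorem, on the assassin of a cyclic module.
\end{abstract}
\maketitle

\section{Introduction}

Simple modules over a noncommutative algebra $U$ are often studied by
restriction to a large commutative subalgebra $\Gamma$. The model is
Block's classification of simple $\ssl_2$-modules \cite{bl}, which
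begins by separating the torsion modules from the torsionfree ones. For
$U(\gl_n)$ the role of $\Gamma$ is played by the Gelfand-Tsetlin
subalgebra, and the modules supported on its maximal ideals are the
Gelfand-Tsetlin modules \cite{dfo}. In higher rank there is room
between these two extremes. Futorny, Ovsienko and Saor\'{\i}n
\cite{fos} showed that the intermediate cases are organized by the
coheight of prime ideals of $\Gamma$. The purpose of this note is to
give a simpler proof of their theorem.

\begin{setup}\label{setup}
Throughout, $U$ is a ring and $\Gamma$ is a commutative subring with
the same identity, such that:
\begin{enumerate}
\item $\Gamma$ is Noetherian of finite Krull dimension;
\item (Harish-Chandra condition) every bimodule $\Gamma u\Gamma$, with
$u\in U$, is finitely generated as a left and as a right
$\Gamma$-module.
\end{enumerate}
\end{setup}

This contains the setting of \cite{fos}, where $\Gamma$ is a finitely
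generated algebra over an algebraically closed field of characteristic
zero and $U$ is generated by $\Gamma$ and finitely many further
elements. In that setting the following is their main theorem
\cite[Theorem 3.2]{fos}. The terminology is recalled in
Sections~\ref{sec-torsion} and~\ref{sec-lifting}.

\begin{theoremA}
Let $U$ and $\Gamma$ satisfy Setup~\ref{setup}.
\begin{enumerate}
\item For every $i\geq 0$, the torsion theory
$(\mathcal T_i,\mathcal F_i)$ given by the primes of $\Gamma$ of
coheight at most $i$ is liftable to $U$.
\item If $M$ is a simple $U$-module, then $t_i(M)=M$ and $t_{i-1}(M)=0$
for exactly one $i\geq 0$, and every prime in $\Ass(M)$ has coheight
$i$.
\end{enumerate}
\end{theoremA}

The introduction of \cite{fos} has ``height'' in place of ``coheight''
in the second assertion. In Section~\ref{sec-appl} we show that this
variant holds for equidimensional finitely generated algebras $\Gamma$
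and is false in general.

The proof in \cite{fos} first reduces to the modules $U/U\p$, with $\p$
prime, by an induction on products of prime ideals. It then compares
the growth of two filtrations, and concludes by the equality of Krull
and Gelfand-Kirillov dimension for finitely generated commutative
algebras. The growth estimate is an instance of a general inequality
for bimodules \cite[Chapter 5]{kl}.

We replace all three steps by one observation: \emph{a cyclic bimodule
over a commutative ring is itself a commutative ring}. The
Harish-Chandra condition says that this ring is finite over each of its
two copies of $\Gamma$. It only remains to use the classical fact that
a finite ring extension preserves Krull dimension \cite{cs}. That fact
is already behind the usual comparison of Krull and Gelfand-Kirillov
dimension. We include its proof, so that Theorem~A rests only on the
Cayley-Hamilton theorem and the first properties of prime ideals and
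localization.

The same ring gives the second main result of \cite{fos}, their
Theorem~1.3. There it is assumed that $\q\in\Ass(M)$ and that coheight
is constant on $\Ass(M)$, which implies the hypothesis on $\q$ below.

\begin{theoremB}
In Setup~\ref{setup}, assume that $U$ is generated as a ring by
$\Gamma$ and $u_1,\ldots,u_n$. Let $M=Ux$, where $\p=\ann_\Gamma(x)$ is
prime, and let $\q\in\Supp(M)$ satisfy $\cht(\q)=\cht(\p)$. Then there
are primes $\q=\q_0,\q_1,\ldots,\q_s=\p$, all of the same coheight, and
indices $k_1,\ldots,k_s$ with
\[
\q_{j-1}u_{k_j}\Gamma+\Gamma u_{k_j}\q_j\neq\Gamma u_{k_j}\Gamma
\qquad (j=1,\ldots,s).
\]
\end{theoremB}

The ingredients have well-known precedents. Regarding a bimodule as a
sheaf on a product, with support finite over both factors, is the point
of view of Artin and Van den Bergh \cite{av}. The equality of the left
and right Krull dimensions of a Noetherian bimodule was proved by
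Jategaonkar \cite{ja} over all fully bounded Noetherian rings, and
Theorem~A could also be derived from that deeper result. The case $i=0$
of Theorem~A(1) goes back to \cite{dfo}, and Hartwig
\cite[Theorem 5.4]{ha} uses it to treat Noetherian domains of dimension
one. None of these results is used here. What we contribute is the
direct route to the theorems of \cite{fos}.

\section{Coheight and finite homomorphisms of commutative rings}
\label{sec-torsion}

We write $\Kdim$ for Krull dimension, with $\Kdim(0)=-1$. The
\emph{coheight} of a prime $\p$ of $\Gamma$ is
$\cht(\p)=\Kdim(\Gamma/\p)$. This agrees with the recursive definition
in \cite{fos}, because $\cht(\p)\leq i$ exactly when all primes strictly
containing $\p$ have coheight at most $i-1$. For a $\Gamma$-module $M$,
the \emph{support} $\Supp(M)$ is the set of primes $\p$ with
$M_\p\neq0$, and the \emph{assassin} $\Ass(M)$ is the set of primes of
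the form $\ann_\Gamma(x)$ with $x\in M$.

For $i\geq -1$, let $\mathcal T_i$ be the class of $\Gamma$-modules
whose support consists of primes of coheight at most $i$. Localization
is exact and commutes with direct sums, so $\mathcal T_i$ is closed
under submodules, quotients, extensions and direct sums. It is thus the
torsion class of a hereditary torsion theory
$(\mathcal T_i,\mathcal F_i)$. The \emph{torsion submodule} $t_i(M)$ is
the largest submodule of $M$ lying in $\mathcal T_i$.

For $x\in M$ put
\[
d(x)=\Kdim\bigl(\Gamma/\ann_\Gamma(x)\bigr).
\]
Since $\Supp(\Gamma x)$ is the set of primes containing
$\ann_\Gamma(x)$, we have
\begin{equation}\label{eq-torsion}
t_i(M)=\{x\in M:\ d(x)\leq i\}.
\end{equation}

A homomorphism $f:A\to C$ of commutative rings is \emph{finite} if it
makes $C$ a finitely generated $A$-module. The next lemma and its proof
are classical (see \cite{cs} and \cite[Chapter 5]{am}). We use the
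Cayley-Hamilton theorem in the form \cite[Proposition 2.4]{am}: if
$\mathbf a$ is an ideal of $A$, then an endomorphism of a finitely
generated $A$-module $N$ with image in $\mathbf aN$ is a root of a monic
polynomial whose other coefficients lie in $\mathbf a$.

\begin{lemma}\label{finite}
Let $f:A\to C$ be a finite homomorphism of commutative rings.
\begin{enumerate}
\item Every prime $\p\supseteq\Ker f$ of $A$ equals $f^{-1}(P)$ for
some prime $P$ of $C$.
\item $\Kdim(C)=\Kdim(A/\Ker f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factoring out $\Ker f$, we may assume that $A\subseteq C$.

(1) If $a\in A\cap\p C$, then $aC\subseteq\p C$, so by Cayley-Hamilton
a power of $a$ lies in $\p$. Hence $\p C$ is disjoint from the
multiplicative set $A\setminus\p$. Enlarge $\p C$ to an ideal $P$
maximal with this property. Then $P$ is prime and $P\cap A=\p$.

(2) A chain $\p_0\subsetneq\cdots\subsetneq\p_r$ of primes of $A$ lifts
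to $C$ one term at a time: once $P_j$ has been found over $\p_j$, apply
(1) to $A\to C/P_j$ and $\p_{j+1}$. Thus $\Kdim(A)\leq\Kdim(C)$.

Conversely, let $P\subsetneq Q$ be primes of $C$ and let
$c\in Q\setminus P$. By Cayley-Hamilton there is a monic $g\in A[X]$
with $g(c)\in P$. Take one of least degree and write $g=Xh+a$, with $h$
monic and $a\in A$. Then $h(c)\notin P$, so $ch(c)\in Q\setminus P$,
and therefore $a\in Q\setminus P$. Hence a strict chain of primes of
$C$ stays strict on intersecting with $A$, and $\Kdim(C)\leq\Kdim(A)$.
\end{proof}

\section{Cyclic bimodules and lifting of torsion theories}
\label{sec-lifting}

\begin{definition}[\cite{fos}]
The torsion theory $(\mathcal T_i,\mathcal F_i)$ is \emph{liftable} to
$U$ if $t_i(M)$ is stable under $U$ for all $U$-modules $M$.
\end{definition}

By \eqref{eq-torsion}, what has to be shown is that the action of $U$
does not increase $d$.

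\begin{proposition}\label{key}
If $M$ is a $U$-module, $x\in M$ and $u\in U$, then $d(ux)\leq d(x)$.
\end{proposition}

\begin{proof}
Put $I=\ann_\Gamma(x)$ and consider the bimodule
\[
C=\Gamma u\Gamma/\Gamma uI .
\]
It is a module over the commutative ring
$\Gamma\otimes_{\mathbb Z}\Gamma$, by $(a\otimes b)c=acb$, and it is
generated by the class $\overline u$. We may therefore identify $C$
with a factor ring of $\Gamma\otimes_{\mathbb Z}\Gamma$, with identity
element $\overline u$. The two tensor factors give ring homomorphisms
\[
\lambda,\rho:\Gamma\longrightarrow C,\qquad
\lambda(g)=\overline{gu},\quad \rho(g)=\overline{ug}.
\]
Multiplication by $\lambda(g)$ is the left action of $g$ on $C$, and
multiplication by $\rho(g)$ is the right action. So $\lambda$ and
$\rho$ are finite, by the Harish-Chandra condition. Moreover
\begin{equation}\label{eq-kernels}
\Ker\lambda\subseteq\ann_\Gamma(ux),\qquad
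\ann_\Gamma(x)\subseteq\Ker\rho ,
\end{equation}
the first because $\Gamma uIx=0$ and the second because
$uI\subseteq\Gamma uI$. Lemma~\ref{finite}(2) now gives
\[
d(ux)\leq\Kdim(\Gamma/\Ker\lambda)=\Kdim(C)
=\Kdim(\Gamma/\Ker\rho)\leq d(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem A}
Assertion (1) is immediate from \eqref{eq-torsion} and
Proposition~\ref{key}.

If $M$ is simple, any two nonzero elements of $M$ are $U$-multiples of
each other. By Proposition~\ref{key}, $d$ takes a single value $i$ on
$M\setminus\{0\}$, and $0\leq i\leq\Kdim(\Gamma)<\infty$. By
\eqref{eq-torsion}, this is the one and only $i$ with $t_i(M)=M$ and
$t_{i-1}(M)=0$. Finally, if $\p=\ann_\Gamma(x)$ belongs to $\Ass(M)$,
then $\cht(\p)=d(x)=i$. \qed

\section{The assassin of a cyclic $U$-module}

The ring $C$ also keeps track of individual prime ideals.

\begin{lemma}\label{step}
Let $M$ be a $U$-module, $x\in M$ and $u\in U$. For every prime
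$\q\supseteq\ann_\Gamma(ux)$ there is a prime
$\q'\supseteq\ann_\Gamma(x)$ such that
\[
\cht(\q')=\cht(\q)\quad\text{and}\quad
\q u\Gamma+\Gamma u\q'\neq\Gamma u\Gamma .
\]
\end{lemma}

\begin{proof}
Let $C,\lambda,\rho$ be as in the proof of Proposition~\ref{key}. By
\eqref{eq-kernels} and Lemma~\ref{finite}(1), $\q=\lambda^{-1}(P)$ for
some prime $P$ of $C$. Put $\q'=\rho^{-1}(P)$, which contains
$\ann_\Gamma(x)$ by \eqref{eq-kernels}. Then $\q$ and $\q'$ are the
kernels of two finite homomorphisms $\Gamma\to C/P$, so both have
coheight $\Kdim(C/P)$ by Lemma~\ref{finite}(2). The image of
$\q u\Gamma+\Gamma u\q'$ in $C$ is
$\lambda(\q)C+\rho(\q')C\subseteq P$, which is not all of $C$.
\end{proof}

\subsection{Proof of Theorem B}
The module $M$ is additively generated by the elements
\[
y=g_0u_{k_1}g_1\cdots u_{k_s}g_sx\qquad(s\geq0,\ g_j\in\Gamma).
\]
Since $M_\q\neq0$, one of them satisfies $\ann_\Gamma(y)\subseteq\q$.
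Start with $\q_0=\q$ and remove the factors of this $y$ from the left,
keeping a prime which contains the annihilator of what remains. On
removing $g_j$ we keep the same prime, as
$\ann_\Gamma(z)\subseteq\ann_\Gamma(g_jz)$ for all $z\in M$. On removing
$u_{k_j}$ we pass from $\q_{j-1}$ to a prime $\q_j$ given by
Lemma~\ref{step}. We end with $\q_s\supseteq\ann_\Gamma(x)=\p$. These
two primes have the same finite coheight, so $\q_s=\p$. \qed

\section{Applications and a remark on heights}\label{sec-appl}

Call $\Gamma$ \emph{equidimensional} if all its minimal primes have the
same coheight. Every domain has this property.

\begin{corollary}\label{height}
In Setup~\ref{setup}, let $\Gamma$ be an equidimensional finitely
generated algebra over a field. Then the associated primes of a simple
$U$-module all have the same height.
\end{corollary}

\begin{proof}
For a prime $\p$ of a finitely generated domain $A$ over a field one
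has $\hit(\p)+\Kdim(A/\p)=\Kdim(A)$ \cite[Corollary 13.4]{ei}. Applying
this to the quotients of $\Gamma$ by its minimal primes, we get
$\hit(\p)=\Kdim(\Gamma)-\cht(\p)$ for all primes $\p$ of $\Gamma$. Now
use Theorem~A(2).
\end{proof}

This covers $U(\gl_n)$ and, more generally, the finite $W$-algebras of
type $A$, whose Gelfand-Tsetlin subalgebras are polynomial algebras
satisfying the Harish-Chandra condition \cite{dfo}, \cite{fmo}. The
next example shows that equidimensionality cannot be omitted.

\begin{example}
In the setting of \cite{fos}, a simple $U$-module can have associated
primes of different heights.
\end{example}

\begin{proof}
Let $K$ be any field, let $U=M_2(K)\times K[t]$, and let
\[
\Gamma=\bigl\{\bigl(\diag(a,f(0)),f\bigr):\ a\in K,\ f\in K[t]\bigr\}
\cong K\times K[t].
\]
Since $\Gamma$ has finite codimension in $U$, the algebra $U$ is a
Noetherian $\Gamma$-module on each side. So the Harish-Chandra
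condition holds, and $U$ is finitely generated over $\Gamma$. The two
standard basis vectors of the simple $U$-module $K^2$ have annihilators
$0\times K[t]$ and $K\times(t)$ in $\Gamma$. Both ideals are maximal,
in accordance with Theorem~A, but their heights are $0$ and $1$.
\end{proof}

\end{document}
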